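\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ss}{\Sigma^{\star}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\beh}{\mathsf{beh}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\inc}{\mathsf{in}}
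\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{The Scope of Compositionality in\\
Higher-Order Mathematical Operational Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Turi and Plotkin's abstract GSOS, behavioural equivalence is a congruence
without side conditions. The higher-order counterpart, due to Goncharov,
Milius, Schr\"oder, Tsampas and Urbat, needs a regular base category, a syntax
functor that preserves reflexive coequalizers, and a behaviour bifunctor that
preserves monomorphisms. We prove a compositionality theorem with none of these
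hypotheses: bisimulation up to context is sound for every higher-order GSOS
law. It follows that behavioural equivalence is a congruence for every law on
sets, and for every law on an arbitrary category whose behaviour preserves weak
pullbacks in the covariant argument. We also show that the unrestricted
statement about behavioural equivalence is false: the category of sets is the
only nontrivial Grothendieck topos in which it holds. Finally, we determine
exactly which combinations of seven standard preservation properties guarantee
it in Grothendieck toposes.
\end{abstract}

\noindent\textbf{Keywords:} Abstract GSOS, categorical semantics, higher-order
languages, up-to techniques.

\section{Introduction}

The mathematical operational semantics of Turi and Plotkin~\cite{TP97} presents
the rules of a language as a natural transformation that distributes a syntax
functor $\Sigma$ over a behaviour functor. The final coalgebra then becomes a
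$\Sigma$-algebra, and the map sending programs to their behaviours becomes an
algebra morphism. Behavioural equivalence is therefore a congruence, whatever
the two functors and the base category may be.

Goncharov, Milius, Schr\"oder, Tsampas and Urbat~\cite{GMSTU23,GMSTU26} extended
this framework to languages in which programs take programs as inputs. Behaviour
is now described by a bifunctor $B\colon\C^\op\times\C\to\C$, and rules by a
\emph{higher-order GSOS law}
\begin{equation}\label{eq:law}
  \varrho_{X,Y}\colon \Sigma(X\times B(X,Y))\to B(X,\Ss(X+Y)).
\end{equation}
Such a law turns the initial algebra $\Lambda=\mu\Sigma$ into a coalgebra for
$B(\Lambda,-)$, and programs are \emph{behaviourally equivalent} if they are
merged in the final coalgebra. The first-order argument is no longer available,
because final bialgebras need not exist. The main theorem of that
work~\cite[Thm.~4.12]{GMSTU23} states that behavioural equivalence is a
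congruence under four hypotheses:
\begin{itemize}
\item[(H1)] $\C$ is regular;
\item[(H2)] $\Sigma$ preserves reflexive coequalizers;
\item[(H3)] each $B(X,-)$ preserves monomorphisms;
\item[(H4)] each $B(-,Y)$ sends epimorphisms to monomorphisms.
\end{itemize}
These are real restrictions. Hypothesis (H1) excludes posets and domains, and
(H2) excludes infinitary operations such as countable choice. One would like to
know whether the theorem holds without them, as it does at first order. We show
that the answer is positive for bisimilarity, suitably defined, and negative for
equality in the final coalgebra.

\paragraph{Contributions.}
Our main result (Theorem~\ref{th:main}) uses none of (H1)--(H4). It says that,
for \emph{every} higher-order GSOS law, the contextual closure of a bisimulation
is a bisimulation, provided that related behaviours may be joined by a finite
zigzag of steps. The same holds if one starts from a bisimulation up to context.
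The zigzags cannot be avoided (Example~\ref{ex:AM}).

We then turn to behavioural equivalence (Theorem~\ref{th:beh}). It is a
congruence for all laws on $\Set$. It is also a congruence, for all $\C$ and all
$\Sigma$, as soon as $B(\Lambda,-)$ preserves weak pullbacks. Moreover, (H4) can
simply be deleted from the original theorem, and there are three further
sufficient conditions that do not involve (H2).

The remaining results show how far this can go.
\begin{itemize}
\item None of (H1), (H2), (H3) can simply be deleted
  (Theorem~\ref{th:hyp}).
\item For seven standard preservation properties of $\Sigma$ and $B$, we list
  all combinations that guarantee congruence in Grothendieck toposes
  (Theorem~\ref{th:class}).
\item Behavioural equivalence is a congruence for all laws on a Grothendieck
  topos if and only if that topos is $\Set$ or trivial
  (Theorem~\ref{th:dich}).
\end{itemize}
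Like the theorem they improve, all of these results concern \emph{strong}
equivalences.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls higher-order GSOS laws.
Section~\ref{sec:cl} explains the idea of the proof on combinatory logic.
Section~\ref{sec:comp} contains the positive results and
Section~\ref{sec:limits} the negative ones. Section~\ref{sec:concl} lists what
remains open. The proof of Theorem~\ref{th:dich} is in the appendix.

\paragraph{Related work.}
The closest work is~\cite{GMSTU23} and its journal version~\cite{GMSTU26}, which
also works in regular categories under assumptions on both functors. We reuse
the interpretation of a law in an arbitrary algebra and its compatibility with
algebra morphisms~\cite[Lem.~4.5 and~4.13]{GMSTU23}. Our
Lemma~\ref{lem:transport} extends these to open terms.

Urbat et al.~\cite{UTGMS23} and Urbat~\cite{Urb25} prove congruence theorems by
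categorical versions of Howe's method~\cite{How96}. Their results cover weak and
quantitative notions, which ours do not, and they overlap with ours on strong
bisimilarity for well-behaved functors. They require a lifting of $B$ to
relations, or along a fibration, subject to further conditions. Dal Lago and
Galal~\cite{DG26} study the canonical such liftings for mixed variance. We use
no lifting of the bifunctor, although changing an argument and a function one
after the other is an idea familiar from Howe's method. Goncharov et
al.~\cite{GPTUV26} construct a compositional denotational semantics for
relatively flat laws, given a locally final coalgebra. They show that
denotational equivalence implies behavioural equivalence.

For first-order laws, bisimulation up to context is treated by
Bartels~\cite{Bar04} and by Rot et al.~\cite{Rot17}. Our zigzag bisimulations
are a variant of bisimulations up to equivalence~\cite{Rot17} and of the
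precongruences of Aczel and Mendler~\cite{AM89}; Staton~\cite{Sta11} compares
notions of this kind. The argument by sections that we use over $\Set$ is
folklore in coalgebra.

\section{Preliminaries}\label{sec:prelim}

\subsection{Category Theory}

We write $g\cdot f$ for composition, and say that $g$ \emph{factors through} $f$
if $g=h\cdot f$ for some $h$. The kernel pair of $f$ is $\ker f$, and
$\ker f\subseteq\ker g$ means that $g$ coequalizes it.

\paragraph{Factorizations.}
A factorization system $(\CE,\CM)$ is \emph{proper} if $\CE$ consists of
epimorphisms and $\CM$ of monomorphisms. We use \emph{diagonal fill-in} as
follows: if $e\in\CE$, $m\in\CM$, and $m\cdot f$ factors through $e$, then so
does $f$. In a regular category, regular epimorphisms and monomorphisms form
such a system.

\paragraph{Toposes.}
A Grothendieck topos~\cite{MM92}, for instance a presheaf category, is regular
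and locally presentable, hence complete and cowellpowered. Its coproducts are
disjoint and stable under pullback, its epimorphisms are regular, and each
object embeds into an injective one. Every accessible endofunctor of a locally
presentable category has free algebras and a final coalgebra~\cite{AMM25}.

\paragraph{Algebras and congruences.}
The free $\Sigma$-algebra on $X$ is $\Ss X$, with unit $\eta$. If $A$ is an
algebra, the algebra morphism extending $f\colon X\to A$ is
$f^\star\colon\Ss X\to A$. The initial algebra is $\Lambda=\Ss0$, with structure
$\iota$. A \emph{span} $R$ is a pair of morphisms $l,r\colon R\to\Lambda$. Its
\emph{contextual closure} $\Ss R$ is the span
$l^\star,r^\star\colon\Ss R\to\Lambda$.

The kernel pair $l,r$ of $f\colon\Lambda\to X$ is a \emph{congruence} if
$f\cdot l^\star=f\cdot r^\star$. Equivalently, it is a subalgebra of
$\Lambda\times\Lambda$. It is \emph{algebraic} if it is the kernel pair of an
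algebra morphism; it is then a congruence.

\begin{rem}\label{rem:cong}
In~\cite{GMSTU23}, a congruence is a kernel pair whose coequalizer is an algebra
morphism. This implies our condition. The converse holds whenever $\Sigma$
preserves that coequalizer. So the two definitions agree under (H2). They also
agree for every $\Sigma$ on $\Set$, where coequalizers of kernel pairs are
split.
\end{rem}

\subsection{Higher-Order Abstract GSOS}

We keep the standing assumptions of~\cite{GMSTU23}.

\begin{assumptions}
The category $\C$ has finite limits and colimits. The functor
$\Sigma=V+\Sigma'$ has free algebras, where $V$ is an object of variables. The
bifunctor $B\colon\C^\op\times\C\to\C$ is arbitrary.
\end{assumptions}

Every algebra $(A,a)$ is an object of $V/\C$ via $a\cdot\inl$, and algebra
morphisms preserve these points. A \emph{($V$-pointed) higher-order GSOS law} is
a family~\eqref{eq:law} that is natural in $Y\in\C$ and dinatural in
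$X\in V/\C$. The latter means that for each $g\colon X\to X'$ in $V/\C$,
\begin{equation}\label{eq:dinat}
  B(g,\id)\cdot\varrho_{X',Y}\cdot\Sigma(g\times\id)
  =B(\id,\Ss(g+\id))\cdot\varrho_{X,Y}\cdot\Sigma(\id\times B(g,\id))
\end{equation}
as morphisms with domain $\Sigma(X\times B(X',Y))$. Put $F=B(\Lambda,-)$. The
\emph{operational model} is the unique $\gamma\colon\Lambda\to F\Lambda$ with
\[
  \gamma\cdot\iota
  =B(\id,[\id,\id]^\star)\cdot\varrho_{\Lambda,\Lambda}\cdot
   \Sigma\pair{\id,\gamma}.
\]
A span $R$ is a \emph{bisimulation}~\cite{AM89} if there is
$\theta\colon R\to FR$ with $Fl\cdot\theta=\gamma\cdot l$ and
$Fr\cdot\theta=\gamma\cdot r$.

Whenever we speak of behavioural equivalence, we assume that $F$ has a final
coalgebra $(Z,\zeta)$. We write $\beh\colon\Lambda\to Z$ for the unique
coalgebra morphism. \emph{Behavioural equivalence} is $E=\ker\beh$.

\section{Combinatory Logic}\label{sec:cl}

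Take $B(X,Y)=Y+Y^X$ on $\Set$, so that a program either reduces or acts as a
function on programs. If $p$ acts as a function, write $p(q)$ for its output on
$q$; the application $p\,q$ then reduces to $p(q)$. Let $R$ be a bisimulation,
and let $W$ be its closure under the operations. For such $p$, if
$p\mathrel Rp'$ and $q\mathrel Rq'$, then
\[
  p(q)\;\mathrel W\;p(q')\;\mathrel W\;p'(q').
\]
The first step holds because the rules defining $p$ do not inspect their input.
The second is the bisimulation property.

Our proof performs these two steps for a whole context at once. It first
replaces the operands wherever they occur as \emph{terms}, keeping their old
behaviours. It then replaces the \emph{behaviours}. The number of steps does not
depend on the size of the context, so infinitary operations cause no difficulty.

\begin{example}
Add countable choice, with rules $\bigoplus_n t_n\to t_k$ for
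$k\in\mathbb N$, and let $B(X,Y)$ be the set of countable subsets of $Y+Y^X$.
Then (H2) fails. Indeed, the reflexive relation $|m-n|\le1$ on $\mathbb N$ has a
singleton as its coequalizer, but no finite path joins $(0,0,0,\dots)$ to
$(0,1,2,\dots)$ in $\mathbb N^{\mathbb N}$. Theorem~\ref{th:beh} applies to this
language, and to any variant on sets regardless of its type of branching.
\end{example}

At first order, the contextual closure of a bisimulation is again a
bisimulation~\cite{Bar04}. At higher order, the two steps cannot always be
merged.

\begin{example}\label{ex:AM}
Let $Y^{(3)}\subseteq Y^3$ consist of the triples with at most two distinct
entries~\cite{AM89}, and put $B(X,Y)=1+Y+Y^X+Y^2+Y^{(3)}$. Consider the law
given by the following rules.
\begin{itemize}
\item The constants $u,v$ stop. The constants $d_0,d_1$ have behaviours $(v,u)$
  and $(u,v)$. The constant $f_i$, for $i=0,1$, has behaviour
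  $x\mapsto w_i(x)$.
\item If $x$ has behaviour $(y_1,y_2)$, then $w_0(x)$ has behaviour
  $(y_1,y_1,u)$ and $w_1(x)$ has behaviour $(y_2,u,u)$. Otherwise both stop.
\item If $x_1$ has behaviour $b\in Y^X$, then $x_1\,x_2$ reduces to $b(x_2)$.
  Otherwise it stops.
\end{itemize}
The terms $w_0(d_0),w_1(d_0),w_0(d_1),w_1(d_1)$ have the respective behaviours
\[
  (v,v,u),\qquad(u,u,u),\qquad(u,u,u),\qquad(v,u,u).
\]
Hence $\{u,v\}^2$, together with $(d_0,d_1)$, $(f_0,f_1)$ and all pairs
$(w_0(t),w_1(t))$, is a bisimulation. The terms $f_0\,d_0$ and $f_1\,d_1$ reduce
to $w_0(d_0)$ and $w_1(d_1)$. No bisimulation relates these two, since a witness
would have the three distinct entries $(v,v),(v,u),(u,u)$. So the greatest
bisimulation is not closed under application.
\end{example}

\section{Compositionality of Higher-Order Abstract GSOS}\label{sec:comp}

Throughout this section, $\varrho$ is an arbitrary higher-order GSOS law.

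\subsection{Compositionality without Side Conditions}

\begin{definition}
For a span $R$ and an object $X$, let $\approx_R$ be the equivalence relation on
morphisms $X\to F\Lambda$ generated by the pairs
$(Fl\cdot\theta,\,Fr\cdot\theta)$ with $\theta\colon X\to FR$. We call $R$
\begin{itemize}
\item a \emph{zigzag bisimulation} if $\gamma\cdot l\approx_R\gamma\cdot r$;
\item a \emph{zigzag bisimulation up to context} if
  $\gamma\cdot l\approx_{\Ss R}\gamma\cdot r$.
\end{itemize}
Morphisms $u,v\colon X\to\Lambda$ are \emph{zigzag bisimilar}, written $u\sim v$,
if $u=l\cdot f$ and $v=r\cdot f$ for some zigzag bisimulation $R$ and some
$f\colon X\to R$.
\end{definition}

Every bisimulation is a zigzag bisimulation. Every zigzag bisimulation is one up
to context, as one sees by composing each $\theta$ with $F\eta$.

\begin{theorem}[Compositionality]\label{th:main}
If $R$ is a zigzag bisimulation up to context, then its contextual closure
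$\Ss R$ is a zigzag bisimulation. If $F$ has a final coalgebra, then moreover
$\beh\cdot l^\star=\beh\cdot r^\star$.
\end{theorem}

The proof needs two lemmas. They concern the behaviour of an open term whose
variables are assigned terms and behaviours independently.

\begin{notation}
For an algebra morphism $h\colon(X,x)\to(A,a)$, let $D_h$ be the algebra with
carrier $X\times B(X,A)$ and structure
\[
  \pair{\,x\cdot\Sigma\fst,\;B(X,[h,\id]^\star)\cdot\varrho_{X,A}\,}.
\]
For $s\colon R\to X$ and $b\colon R\to B(X,A)$, we denote the second component of
$\pair{s,b}^\star\colon\Ss R\to D_h$ by
\[
  \sem{s,b}_h\colon\Ss R\to B(X,A).
\]
We omit the subscript if $h=\id_\Lambda$. For $R=0$ and $h=\id_A$ we obtain a
morphism $\gamma_A\colon\Lambda\to B(A,A)$, called $a^\clubsuit$
in~\cite{GMSTU23}. Note that $\gamma_\Lambda=\gamma$.
\end{notation}

\begin{lemma}\label{lem:transport}
Let $g\colon X\to X'$, $h\colon X'\to A$ and $k\colon A\to A'$ be algebra
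morphisms, and let $b\colon R\to B(X',A)$. Then
\begin{align}
  B(X',k)\cdot\sem{s,b}_h&=\sem{s,\,B(X',k)\cdot b}_{k\cdot h}
    &&(s\colon R\to X'),\label{eq:N}\\
  B(g,A)\cdot\sem{g\cdot s,b}_h&=\sem{s,\,B(g,A)\cdot b}_{h\cdot g}
    &&(s\colon R\to X),\label{eq:D}\\
  B(A,k)\cdot\gamma_A&=B(k,A')\cdot\gamma_{A'},\label{eq:L}\\
  \gamma\cdot s^\star&=\sem{s,\gamma\cdot s}
    &&(s\colon R\to\Lambda).\label{eq:O}
\end{align}
\end{lemma}

\begin{proof}
We have $k\cdot[h,\id]^\star=[k\cdot h,\id]^\star\cdot\Ss(\id+k)$. By naturality
of $\varrho$, it follows that $\id\times B(X',k)$ is an algebra morphism
$D_h\to D_{k\cdot h}$. Composing it with $\pair{s,b}^\star$ gives~\eqref{eq:N}.

For~\eqref{eq:D}, let $x$ be the structure of $X$, and equip $X\times B(X',A)$
with the structure
\[
  \pair{\,x\cdot\Sigma\fst,\;
   B(X',[h,\id]^\star)\cdot\varrho_{X',A}\cdot\Sigma(g\times\id)\,}.
\]
By construction, $g\times\id$ is an algebra morphism from this algebra to $D_h$.
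Composing~\eqref{eq:dinat} with $B(X,[h,\id]^\star)$ shows that
$\id\times B(g,A)$ is an algebra morphism from it to $D_{h\cdot g}$. Now consider
$\pair{s,b}^\star\colon\Ss R\to X\times B(X',A)$. The first morphism shows that
its second component is $\sem{g\cdot s,b}_h$. The second morphism then
gives~\eqref{eq:D}.

By the case $R=0$ of~\eqref{eq:N} and~\eqref{eq:D}, both sides of~\eqref{eq:L}
are the second component of the unique algebra morphism $\Lambda\to D_k$.
Finally, $\pair{\id,\gamma}\cdot s^\star$ is an algebra morphism to
$D_{\id}$ that extends $\pair{s,\gamma\cdot s}$, which gives~\eqref{eq:O}.
\end{proof}

The next lemma is the key step. We run the law in the algebra $\Ss R$ itself, so
that \emph{pairs} of programs serve as inputs. Then we restrict the inputs to
the diagonal.

\begin{lemma}[Exchange]\label{lem:exchange}
For every span $R$ and every $t\colon R\to\Lambda$,
\[
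  \sem{l,\gamma\cdot t}\approx_{\Ss R}\sem{r,\gamma\cdot t}.
\]
\end{lemma}

\begin{proof}
Put $W=\Ss R$, let $\delta\colon\Lambda\to W$ be the unique algebra morphism, and
define
\[
  \theta=B(\delta,W)\cdot\sem{\eta,\gamma_W\cdot t}_{\id_W}\colon\;\Ss R\to FW.
\]
Every algebra morphism $k\colon W\to\Lambda$ satisfies $k\cdot\delta=\id$, by
initiality. Therefore
\begin{align*}
  Fk\cdot\theta
  &=B(\delta,\Lambda)\cdot B(W,k)\cdot\sem{\eta,\gamma_W\cdot t}_{\id_W}
    &&\text{by functoriality}\\
  &=B(\delta,\Lambda)\cdot\sem{\eta,\,B(W,k)\cdot\gamma_W\cdot t}_k
    &&\text{by \eqref{eq:N}}\\
  &=B(\delta,\Lambda)\cdot\sem{\eta,\,B(k,\Lambda)\cdot\gamma\cdot t}_k
    &&\text{by \eqref{eq:L}}\\
  &=B(\delta,\Lambda)\cdot B(k,\Lambda)\cdot\sem{k\cdot\eta,\gamma\cdot t}
    &&\text{by \eqref{eq:D}}\\
  &=\sem{k\cdot\eta,\gamma\cdot t}
    &&\text{since $k\cdot\delta=\id$.}
\end{align*}
Now take $k=l^\star$ and $k=r^\star$.
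\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $W$ and $\delta$ be as above. Given $\theta\colon R\to FW$, put
$\theta'=\sem{r,\theta}_\delta\colon W\to FW$. By~\eqref{eq:N}, we have
$Fk\cdot\theta'=\sem{r,Fk\cdot\theta}$ for $k=l^\star$ and for $k=r^\star$. So
the map $b\mapsto\sem{r,b}$ sends generating pairs of $\approx_W$ to generating
pairs, and hence preserves $\approx_W$. Using~\eqref{eq:O},
Lemma~\ref{lem:exchange} and the hypothesis on $R$, we obtain
\[
  \gamma\cdot l^\star=\sem{l,\gamma\cdot l}
  \approx_W\sem{r,\gamma\cdot l}
  \approx_W\sem{r,\gamma\cdot r}=\gamma\cdot r^\star.
\]
Thus $W$ is a zigzag bisimulation.

Let $c$ be the coequalizer of $l^\star$ and $r^\star$. Composition with $Fc$
merges $\approx_W$-related morphisms, so $Fc\cdot\gamma$ factors through $c$.
This makes $c$ a coalgebra morphism. By finality, $\beh$ factors through $c$.
\end{proof}

\begin{corollary}\label{cor:sim}
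Zigzag bisimilarity is an equivalence relation on each $\C(X,\Lambda)$, and
$u\sim v$ implies $u^\star\sim v^\star$. If $F$ has a final coalgebra, it also
implies $\beh\cdot u=\beh\cdot v$.
\end{corollary}

\begin{proof}
The two implications follow from Theorem~\ref{th:main}. Reflexivity and symmetry
are clear. Suppose that $u\sim v$ via $R$ and $v\sim w$ via $S$. Let $T$ be the
coproduct of the spans $(\id,\id)$, $R$, $S$ and $(u,w)$. On each of the four
summands, the composites of $\gamma$ with the two legs are $\approx_T$-related.
On the last one, this is because
$\gamma\cdot u\approx_R\gamma\cdot v\approx_S\gamma\cdot w$. Since $T$ contains
the diagonal, a step on one summand extends by constant steps on the others.
Treating the summands in turn shows that $T$ is a zigzag bisimulation.
\end{proof}

\subsection{Behavioural Equivalence}

\begin{theorem}\label{th:beh}
Behavioural equivalence is a congruence in each of the following cases.
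\begin{enumerate}
\item[(1)] $F$ preserves weak pullbacks.
\item[(2)] $\C=\Set$, or $\beh\cdot s\cdot\beh=\beh$ for some
  $s\colon Z\to\Lambda$.
\item[(3)] $\C$ is regular, $F$ preserves monomorphisms, and $\Sigma$ preserves
  reflexive coequalizers.
\item[(4)] $\C$ is a Grothendieck topos, $F$ preserves monomorphisms, and
  $\Sigma$ preserves weak pullbacks.
\item[(5)] $\C$ has small products and a proper factorization system
  $(\CE,\CM)$, and is $\CE$-cowellpowered. Moreover, $\Sigma e\in\CE$ and
  $B(e,m)\in\CM$ for all $e\in\CE$ and $m\in\CM$.
\item[(6)] $\C$ is a Grothendieck topos, $\Sigma$ preserves monomorphisms, and
  $B$ satisfies (H3) and (H4).
\end{enumerate}
In cases (1) and (2), behavioural equivalence coincides with zigzag
bisimilarity. In cases (3)--(6), it is algebraic.
\end{theorem}

By Remark~\ref{rem:cong}, case (3) is~\cite[Thm.~4.12]{GMSTU23} without (H4).
Likewise, on $\Set$ the conclusion of that theorem holds with no hypothesis at
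all. Again we prepare the proof with two lemmas.

\begin{lemma}\label{lem:kernel}
For every algebra morphism $q\colon\Lambda\to A$, the kernel pair of
$\pair{q,\,Fq\cdot\gamma}$ is a congruence.
\end{lemma}

\begin{proof}
Let $l,r\colon R\to\Lambda$ be the kernel pair. Then
$q\cdot l^\star=q\cdot r^\star$, since both are algebra morphisms extending
$q\cdot l=q\cdot r$. So composition with $Fq$ merges $\approx_{\Ss R}$-related
morphisms. By~\eqref{eq:O}, Lemma~\ref{lem:exchange} and~\eqref{eq:N},
\[
  Fq\cdot\gamma\cdot l^\star
  =Fq\cdot\sem{r,\gamma\cdot l}
  =\sem{r,Fq\cdot\gamma\cdot l}_q
  =\sem{r,Fq\cdot\gamma\cdot r}_q
  =Fq\cdot\gamma\cdot r^\star.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inj}
Let $J$ be an injective object of a Grothendieck topos, and let
$f\colon\Lambda\to J$ satisfy $\ker\Sigma f\subseteq\ker(f\cdot\iota)$. Then $f$
is an algebra morphism for some structure on $J$.
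\end{lemma}

\begin{proof}
The morphism $f\cdot\iota$ descends to the image of $\Sigma f$. By injectivity,
it extends from this subobject to $\Sigma J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:beh}]
Let $l,r\colon E\to\Lambda$ be the projections. Note that
$F\beh\cdot\gamma=\zeta\cdot\beh$ coequalizes them.

\medskip\noindent\emph{Cases (1) and (2).}
By Theorem~\ref{th:main} and Corollary~\ref{cor:sim}, it suffices to show that
$E$ is a zigzag bisimulation. In case (1), $FE$ is a weak pullback of $F\beh$
along itself, so $E$ is even a bisimulation.

In case (2), a suitable $s$ exists in $\Set$ unless $\Lambda$ is empty, and then
$E$ is the diagonal. Put $d=\pair{\id,s\cdot\beh}\colon\Lambda\to E$. For
$t\in\{l,r\}$, the morphism $Fd\cdot\gamma\cdot t\colon E\to FE$ witnesses
\[
  \gamma\cdot t\approx_E Fs\cdot F\beh\cdot\gamma\cdot t.
\]
The right-hand side is the same for $t=l$ and $t=r$.

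\medskip\noindent\emph{Cases (3) and (4).}
We first find an algebra morphism $q$ such that $\ker q$ is the least congruence
containing $E$.

In case (3), let $q$ be the coequalizer of $l^\star$ and $r^\star$. This is a
reflexive pair of algebra morphisms, so $q$ is an algebra morphism. If $\ker f$
is a congruence containing $E$, then $f$ coequalizes the pair, and so
$\ker q\subseteq\ker f$.

In case (4), the intersection of all congruences containing $E$ is a congruence.
Write it as $l',r'=\ker q$, where $q$ has an injective codomain. As $\Sigma$
preserves weak pullbacks, $\ker\Sigma q$ is contained in the span
$\Sigma l',\Sigma r'$, which $q\cdot\iota$ coequalizes. So
Lemma~\ref{lem:inj} makes $q$ an algebra morphism.

It remains to show $\ker q\subseteq E$. Factorize $\beh=m\cdot e$ with $e$ a
regular epimorphism and $m$ monic. Since $Fm$ is monic, $Fe\cdot\gamma$
coequalizes $E$. Since $e$ is the coequalizer of $E$, the morphism $q$ factors
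through $e$. Hence $Fq\cdot\gamma$ coequalizes $E$. By Lemma~\ref{lem:kernel} and
the minimality of $\ker q$, we conclude that
\[
  \ker q\subseteq\ker(Fq\cdot\gamma).
\]
Now factorize $q=m'\cdot e'$ in the same way. Since $Fm'$ is monic,
$Fe'\cdot\gamma$ coequalizes $\ker q=\ker e'$, and so factors through $e'$. Thus
$e'$ is a coalgebra morphism, and $\beh$ factors through it.

\medskip\noindent\emph{Cases (5) and (6).}
In case (6), let $\CE$ and $\CM$ be the epimorphisms and the monomorphisms. In
both cases $F$ preserves $\CM$. Let $e_0$ be the $\CE$-part of $\beh$. By
diagonal fill-in, it is a coalgebra morphism.

Consider the algebra morphisms out of $\Lambda$ that factor through $e_0$. Choose
one for each isomorphism class of their $\CE$-parts, and let
$q\colon\Lambda\to A$ be the induced morphism into the product algebra.
Factorize $q=m\cdot e$ with $e\colon\Lambda\to P$. By diagonal fill-in, $e$
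factors through $e_0$, and
\begin{equation}\label{eq:max}
  \text{every algebra morphism that factors through $e_0$ factors through $e$.}
\end{equation}
In case (5) we have $\Sigma e\in\CE$, so diagonal fill-in makes $e$ an algebra
morphism. In that case we may therefore take $A=P$ and $m=\id$.

Put $\psi=B(m,A)\cdot\gamma_A\colon\Lambda\to B(P,A)$ and $k=\pair{e,\psi}$.
By~\eqref{eq:L},
\begin{equation}\label{eq:psi}
  B(e,A)\cdot\psi=Fq\cdot\gamma=Fm\cdot Fe\cdot\gamma.
\end{equation}
The middle term factors through $e_0$, because $q$ does and $e_0$ is a coalgebra
morphism. As $B(e,A)\in\CM$, both $\psi$ and $k$ factor through $e_0$.

We claim that $j\cdot k$ is an algebra morphism for some $j\in\CM$. In case (5),
$k$ itself is the algebra morphism $\Lambda\to D_{\id_P}$. In case (6), point $P$
by composing the point of $\Lambda$ with $e$. Then $m$ is a morphism of $V/\C$.
Let $a$ be the structure of $A$. The definition of $\gamma_A$
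and~\eqref{eq:dinat} for $g=m$ give
\[
  m\cdot e\cdot\iota=a\cdot\Sigma(m\cdot\fst)\cdot\Sigma k,
  \qquad
  \psi\cdot\iota=B(P,[m,\id]^\star)\cdot\varrho_{P,A}\cdot\Sigma k.
\]
Hence $\ker\Sigma k\subseteq\ker(k\cdot\iota)$. Let $j$ embed the codomain of $k$
into an injective object. Since $\Sigma j$ is monic, Lemma~\ref{lem:inj} applies
to $j\cdot k$. This proves the claim.

By~\eqref{eq:max} and diagonal fill-in, $k$ factors through $e$, and hence so
does $\psi$. By~\eqref{eq:psi} and diagonal fill-in, $Fe\cdot\gamma$ factors
through $e$. So $e$ is a coalgebra morphism, and $\beh$ factors through it.
Therefore $\ker q=\ker e\subseteq E=\ker e_0\subseteq\ker q$.
\end{proof}

\begin{example}
Case (2) covers all laws on many-sorted sets for which each sort has a closed
term. Case (5) covers non-regular categories, such as posets with surjections and
embeddings. The bifunctor used for the $\lambda$-calculus
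in~\cite[Sec.~5]{GMSTU23} preserves pullbacks in its covariant argument. So case
(1) applies to every law over it, for any syntax functor. Theorem~\ref{th:main}
adds that bisimulation up to context is sound for strong applicative
bisimilarity.
\end{example}

\section{The Limits of Compositionality}\label{sec:limits}

We now show that Theorem~\ref{th:beh} is sharp in three senses.

\begin{theorem}\label{th:hyp}
Of the hypotheses (H1)--(H4), exactly one can be deleted
from~\cite[Thm.~4.12]{GMSTU23} while keeping the other three, namely (H4).
\end{theorem}

For the second statement, write $\mathsf{rc}$, $\mathsf{wp}$, $\mathsf{epi}$ and
$\mathsf{mono}$ for preservation of reflexive coequalizers, weak pullbacks,
epimorphisms and monomorphisms. Consider the seven properties
\[
  \Sigma_{\mathsf{rc}},\quad\Sigma_{\mathsf{wp}},\quad\Sigma_{\mathsf{epi}},\quad
  \Sigma_{\mathsf{mono}},\quad B_{\mathsf{wp}},\quad\text{(H3)},\quad\text{(H4)},
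\]
where $B_{\mathsf{wp}}$ refers to the functors $B(X,-)$.

\begin{theorem}\label{th:class}
A set of these properties guarantees that behavioural equivalence is a
congruence, for all laws on all Grothendieck toposes, if and only if it contains
one of the sets
\begin{gather*}
  \{B_{\mathsf{wp}}\},\qquad
  \{\mathrm{(H3)},\Sigma_{\mathsf{rc}}\},\qquad
  \{\mathrm{(H3)},\Sigma_{\mathsf{wp}}\},\\
  \{\mathrm{(H3)},\mathrm{(H4)},\Sigma_{\mathsf{epi}}\},\qquad
  \{\mathrm{(H3)},\mathrm{(H4)},\Sigma_{\mathsf{mono}}\}.
\end{gather*}
\end{theorem}

\begin{theorem}\label{th:dich}
Let $\C$ be a Grothendieck topos. Behavioural equivalence is a congruence for all
higher-order GSOS laws on $\C$ if and only if $\C$ is equivalent to $\Set$ or to
the terminal category.
\end{theorem}

All counterexamples have $V=0$. Each has constants $\sfp_0,\sfp_1$ and a unary
operation $\sfg$ such that $\sfp_0$ and $\sfp_1$ are behaviourally equivalent,
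while $\sfg(\sfp_0)$ and $\sfg(\sfp_1)$ are not. They exploit mixed variance: a
configuration may occur in $X$ or in $B(X,Y)$, and yet never in $X\times B(X,Y)$,
which is all that the law sees.

\begin{notation}
We abbreviate $T=\Ss(X+Y)$, and leave the maps $X\to T\leftarrow Y$ implicit. For
a set $S$, put
\[
  KS=\begin{cases}\{0,1\}&S=\emptyset,\\ 1&S\neq\emptyset,\end{cases}
  \qquad\qquad
  \neg S=\begin{cases}1&S=\emptyset,\\ \emptyset&S\neq\emptyset.\end{cases}
\]
We regard $KS$ as a quotient of $\{0,1\}$, with classes $[i]$. Then $K$ is the
standard example of a set functor that does not preserve
injections~\cite{AT90}, and $\neg$ is a contravariant functor.
\end{notation}

\begin{example}[Without (H3)]\label{ex:1}
On $\C=\Set^3$, with sorts $0,1,2$, let
\[
  \Sigma X=(\{\sfp_0,\sfp_1\}+X_0,\;\emptyset,\;X_1),\qquad
  B(X,Y)=(KY_1+KY_2,\;\neg X_1,\;\emptyset).
\]
Thus $\Sigma$ is an ordinary signature, with $\sfg\colon0\to0$ and one operation
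$1\to2$. If $Y_1$ is nonempty, then so is $T_2$. Hence the following clauses are
well defined:
\[
  \sfp_i\mapsto\inl[i],\qquad
  \sfg(x,\inl[i])\mapsto\inr[i],\qquad
  \sfg(x,\inr[i])\mapsto\inr[i].
\]
They are natural and dinatural, because all maps between values of $K$ that occur
send $[i]$ to $[i]$. In sorts $1$ and $2$ there is nothing to define or check,
since $X_1\times\neg X_1'=\emptyset$ whenever there is a morphism $X\to X'$.

We have $\Lambda_1=\Lambda_2=\emptyset$. So $FY=(KY_1+KY_2,1,\emptyset)$, and the
final coalgebra is $Z=(K1+K\emptyset,1,\emptyset)$. Now $\beh(\sfp_i)=\inl[i]$ is
independent of $i$, whereas $\beh(\sfg(\sfp_i))=\inr[i]$ is not.

The functor $\Sigma$ has all four preservation properties. Hypothesis (H4) holds,
since $B(e,Y)$ is an identity for every epimorphism $e$.
\end{example}

For the next two examples, let $G$ be the two-element group, acting on itself,
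and fix $a\in G$. For a $G$-set $S$, let $\Fix S$ be its set of fixed points. Let
$HS$ be the set $S\times\{0,1\}$, modulo $[s,0]=[s,1]$ for $s\in\Fix S$. The
functor $H$ preserves injections and surjections. The functors $H$, $K$ and
$\Fix$ are finitary, so free algebras and final coalgebras exist below. We write
the elements of the last two summands of $HY_1+Y_0+\{0,1\}$ as $\nxt(y)$ and
$\out(i)$.

\begin{example}[Without (H2) and (H4)]\label{ex:2}
On $\C=\Set\times\Set^G$, let
\[
  \Sigma X=(\{\sfp_0,\sfp_1\}+X_0+HX_1,\;G),\qquad
  B(X,Y)=(HY_1+Y_0+\{0,1\},\;NX).
\]
Here $NX=G$ if $X_1$ has a fixed point, and $NX=1$ otherwise. On morphisms, $N$
acts by identities and by $G\to1$. Write $\sfc[s,i]$ for the elements of the
summand $HX_1$. In sort $1$, the law is the canonical map $G\to NX$. In sort $0$,
it is given by
\[
  \sfp_i\mapsto[a,i],\qquad
  \sfg(x,[y,i])\mapsto\nxt(\sfc[y,i]),\qquad
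  \sfc[z,i]\mapsto\out(i),
\]
and $\sfg(x,b)\mapsto\out(0)$ for all other $b$. If there is a morphism
$X\to X'$, then $X_1\times NX'$ has no fixed point. So the clause for $\sfc$ is
well defined and satisfies~\eqref{eq:dinat}. The other clauses in sort $0$ do not
use $X$, and all clauses are natural in $Y$.

We have $\Lambda_1=G$. Hence $N\Lambda=1$ and $Z_1\cong1$, so that
$HZ_1\cong1$ and $\beh(\sfp_0)=\beh(\sfp_1)$. But $\sfg(\sfp_i)$ steps to
$\sfc[a,i]$, which outputs $i$. Here $\Sigma$ preserves monomorphisms and
epimorphisms, and (H3) holds.
\end{example}

\begin{example}[Without (H2)]\label{ex:3}
On $\C=\Set\times\Set^G\times\Set$, let
\begin{align*}
  \Sigma X&=(\{\sfp_0,\sfp_1\}+X_0+KX_2,\;G,\;\Fix X_1),\\
  B(X,Y)&=(HY_1+Y_0+\{0,1\},\;NX,\;\neg X_2).
\end{align*}
Now $NX=G$ if $X_2\neq\emptyset$, and $NX=1$ otherwise. Write $\sfc[i]$ for the
elements of the summand $KX_2$. In sort $1$, the law is again $G\to NX$. In sort
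$2$, it is the unique map $\Fix(X_1\times NX)\to\neg X_2$. This map exists
because its domain is empty whenever its codomain is. In sort $0$, put
\[
  \sfp_i\mapsto[a,i],\qquad
  \sfg(x,[y,i])\mapsto\nxt(\sfc[i]),\qquad
  \sfc[i]\mapsto\out(i),
\]
and $\sfg(x,b)\mapsto\out(0)$ otherwise. The clause for $\sfg$ is well defined:
if $y$ is a fixed point, then $T_2\neq\emptyset$, so $\sfc[0]=\sfc[1]$ in $T$.
The clause for $\sfc$ is well defined and satisfies~\eqref{eq:dinat}, because
$X_2\times\neg X_2'=\emptyset$ whenever there is a morphism $X\to X'$. The
remaining conditions are immediate.

We have $\Lambda_1=G$ and $\Lambda_2=\emptyset$, so $Z_1\cong1$ and
$\beh(\sfp_0)=\beh(\sfp_1)$. But $\sfg(\sfp_i)$ steps to $\sfc[i]$, which outputs
$i$. Hypothesis (H3) holds because $H$ preserves injections. Hypothesis (H4)
holds because $B(e,Y)$ is an identity for every epimorphism $e$.
\end{example}

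The last example uses a category with infinite towers of regular epimorphisms, in
the spirit of~\cite{MS82}.

\begin{example}[Without (H1)]\label{ex:4}
Let $\mathbb P$ be the category of sets with two distinct marked points $0,1$,
and maps preserving them. Let $\D$ be the ordinal sum
\[
  \mathbb P,\ \mathbb P,\ \mathbb P,\ \dots\qquad
  \dots,\ \mathbb P^\op,\ \mathbb P^\op,\ \mathbb P^\op
\]
indexed by $\omega+\omega^\op$. Thus there is exactly one morphism from any object
to any object of a later summand, and none in the opposite direction. Call the
objects in the copies of $\mathbb P$ \emph{low}, and the others \emph{high}.

The category $\D$ has finite limits. Its terminal object $1_\D$ is that of the
last summand. The product of objects in different summands is the earlier object.
Binary products within a summand, and equalizers in $\mathbb P$, are formed in
that summand. The same goes for an equalizer in $\mathbb P^\op$, unless the
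corresponding coequalizer of sets merges $0$ and $1$. In that case, the equalizer
is the terminal object of the preceding summand. Since $\D$ is self-dual, it also
has finite colimits, including an initial object $0_\D$.

Each object of $\mathbb P$ receives two distinct morphisms from $\{0,1,x\}$.
Hence a morphism from a low object to a high one is not monic. Dually, it is not
epic.

Now repeat Example~\ref{ex:1} on $\C=\Set\times\D\times\D$, reading ``low'' for
``empty''. That is, for low $U$ put $KU=\{0,1\}$, $\neg U=1_\D$ and $SU=0_\D$.
For high $U$ put $KU=1$, $\neg U=0_\D$ and $SU=1_\D$. Let
\[
  \Sigma X=(\{\sfp_0,\sfp_1\}+X_0,\;0_\D,\;SX_1),\qquad
  B(X,Y)=(KY_1+KY_2,\;\neg X_1,\;0_\D).
\]
The free algebra on $X$ has $X_1$ in sort $1$ and $X_2+SX_1$ in sort $2$. So
$T_2$ is high whenever $Y_1$ is. Moreover, $S(X_1\times\neg X_1')=0_\D$ whenever
there is a morphism $X\to X'$. Hence the clauses of Example~\ref{ex:1} again
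define a law. We have $\Lambda_1=\Lambda_2=0_\D$, the final coalgebra is
$(1+\{0,1\},1_\D,0_\D)$, and congruence fails as before.

The functors $K$, $\neg$ and $S$ send all monomorphisms and all epimorphisms of
$\D$ to identities. This gives (H3) and (H4). It also gives (H2), since a
reflexive pair and its coequalizer consist of epimorphisms.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
Hypothesis (H4) can be deleted by Theorem~\ref{th:beh}(3).
Examples~\ref{ex:4}, \ref{ex:3} and~\ref{ex:1} satisfy all hypotheses except
(H1), (H2) and (H3), respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
The five sets suffice by cases (1) and (3)--(6) of Theorem~\ref{th:beh}. A set
containing none of them is a subset of one of
\[
  \{\mathrm{(H4)},\Sigma_{\mathsf{rc}},\Sigma_{\mathsf{wp}},
    \Sigma_{\mathsf{epi}},\Sigma_{\mathsf{mono}}\},\qquad
  \{\mathrm{(H3)},\Sigma_{\mathsf{epi}},\Sigma_{\mathsf{mono}}\},\qquad
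  \{\mathrm{(H3)},\mathrm{(H4)}\}.
\]
These are satisfied by Examples~\ref{ex:1}, \ref{ex:2} and~\ref{ex:3}
respectively, all of which live in presheaf categories.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Dinaturality alone makes coinduction sound in all contexts. Side conditions are
needed only to pass from bisimilarity to equality in the final coalgebra. They
are unnecessary on sets, and cannot all be dropped in any other nontrivial
Grothendieck topos. Our counterexamples use artificial functors. They mark the
limits of what a general theorem can assert, and do not point to a defect of any
familiar language.

Two questions remain. First, our classification concerns toposes, and we have no
characterization of the arbitrary categories on which every law is compositional
for behavioural equivalence. Second, we do not know whether the exchange lemma
can remove some of the lifting assumptions from the congruence theorems for weak
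similarity and behavioural distances~\cite{UTGMS23,Urb25}.

\begin{thebibliography}{99}

\bibitem{AM89}
P.~Aczel and N.~Mendler.
A final coalgebra theorem.
In \emph{Category Theory and Computer Science}, LNCS 389, 1989.

\bibitem{AMM25}
J.~Ad\'amek, S.~Milius and L.~S. Moss.
\emph{Initial Algebras and Terminal Coalgebras}.
Cambridge University Press, 2025.

\bibitem{AT90}
J.~Ad\'amek and V.~Trnkov\'a.
\emph{Automata and Algebras in Categories}. Kluwer, 1990.

\bibitem{Bar04}
F.~Bartels.
\emph{On Generalised Coinduction and Probabilistic Specification Formats}.
PhD thesis, Vrije Universiteit Amsterdam, 2004.

\bibitem{DG26}
U.~Dal Lago and Z.~Galal.
Coinductive reasoning for parametrized functors and monads.
In \emph{CONCUR}, 2026. arXiv:2609.35691.

\bibitem{GMSTU23}
S.~Goncharov, S.~Milius, L.~Schr\"oder, S.~Tsampas and H.~Urbat.
Towards a higher-order mathematical operational semantics.
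\emph{Proc. ACM Program. Lang.} 7 (POPL), 2023. arXiv:2210.13387.

\bibitem{GMSTU26}
S.~Goncharov, S.~Milius, L.~Schr\"oder, S.~Tsampas and H.~Urbat.
Higher-order bialgebraic semantics.
\emph{J. Funct. Program.} 36, 2026. arXiv:2405.16708.

\bibitem{GPTUV26}
S.~Goncharov, M.~Peressotti, S.~Tsampas, H.~Urbat and S.~Volpe.
Towards a higher-order bialgebraic denotational semantics.
\emph{Proc. ACM Program. Lang.} 10 (ICFP), 2026. arXiv:2602.18295.

\bibitem{How96}
D.~J. Howe.
Proving congruence of bisimulation in functional programming languages.
\emph{Inf. Comput.} 124(2), 1996.

\bibitem{MS82}
J.~L. MacDonald and A.~Stone.
The tower and regular decomposition.
\emph{Cahiers Topologie G\'eom. Diff\'erentielle} 23(2), 1982.

\bibitem{MM92}
S.~Mac Lane and I.~Moerdijk.
\emph{Sheaves in Geometry and Logic}. Springer, 1992.

\bibitem{Rot17}
J.~Rot, F.~Bonchi, M.~Bonsangue, D.~Pous, J.~Rutten and A.~Silva.
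Enhanced coalgebraic bisimulation.
\emph{Math. Struct. Comput. Sci.} 27(7), 2017.

\bibitem{Sta11}
S.~Staton.
Relating coalgebraic notions of bisimulation.
\emph{Log. Methods Comput. Sci.} 7(1), 2011.

\bibitem{TP97}
D.~Turi and G.~Plotkin.
Towards a mathematical operational semantics. In \emph{LICS}, 1997.

\bibitem{Urb25}
H.~Urbat.
Higher-order behavioural conformances via fibrations.
arXiv:2507.18509, 2025.

\bibitem{UTGMS23}
H.~Urbat, S.~Tsampas, S.~Goncharov, S.~Milius and L.~Schr\"oder.
Weak similarity in higher-order mathematical operational semantics.
In \emph{LICS}, 2023. arXiv:2302.08200.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection*{Proof of Theorem~\ref{th:dich}}

The ``if'' direction is Theorem~\ref{th:beh}(2); the terminal category is
trivial. For the converse, let $\C$ be a nontrivial Grothendieck topos that is not
equivalent to $\Set$. Write $\Gamma X=\C(1,X)$ for the set of global elements,
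and $\Delta S$ for the coproduct of $S$ copies of $1$. We construct a law with
$V=0$ for which $E$ is not a congruence.

\paragraph{Case 1: some non-initial object $U$ has no global element.}
Put
\begin{align*}
  \Sigma X&=U\times(\Delta\{\sfp_0,\sfp_1\}+X+\Delta K\Gamma X),\\
  B(X,Y)&=\Delta\neg\Gamma X+U\times(\Delta K\Gamma Y+Y+\Delta\{0,1\}).
\end{align*}
Since $\Gamma$ is accessible, so are $\Sigma$ and each $B(X,-)$. We name the
second and third summands by $\sfg,\sfc$ in $\Sigma$, and by $\nxt,\out$ in $B$.
Using distributivity, we define $\varrho$ on summands, for generalized elements
$u,u'$ of $U$:
\begin{gather*}
  (u,\sfp_i)\mapsto(u,[i]),\qquad
  (u,\sfc[i])\mapsto(u,\out(i)),\\
  (u,\sfg(x,(u',[i])))\mapsto(u,\nxt(u,\sfc[i])).
\end{gather*}
On the remaining summands, $(u,\sfg(x,b))\mapsto(u,\out(0))$.

The last displayed clause is well defined because $\Gamma Y\neq\emptyset$ implies
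$\Gamma T\neq\emptyset$. If there is a morphism $X\to X'$, then
$X\times B(X',Y)$ has no global element: if $X$ has one, then so has $X'$, and
$B(X',Y)$ maps to $U$. So the clause for $\sfc$ is well defined and
satisfies~\eqref{eq:dinat}. The other clauses do not use $X$, and all clauses are
natural in $Y$.

The object $\Lambda\cong\Sigma\Lambda$ maps to $U$, so it has no global element.
Hence $1$ is a summand of $Z\cong FZ$, and $K\Gamma Z=1$. It follows that the
constants $\sfp_0,\sfp_1\colon U\to\Lambda$ are merged by $\beh$. But
$\sfg(\sfp_i)$ steps to $\sfc[i]$, which outputs $i$. Since $U$ is not initial,
$\beh\cdot\sfg(\sfp_0)\neq\beh\cdot\sfg(\sfp_1)$.

\paragraph{Case 2: every non-initial object has a global element.}
Then $1$ has only the two trivial subobjects. So each global element of a
coproduct lies in exactly one summand, and the counit $\Delta\Gamma X\to X$ is
monic. If $\C$ were Boolean, the complement of $\Delta\Gamma X$ in $X$ would have
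no global element, and would be initial. Then $\Gamma$ would be an equivalence
with $\Set$. Hence $\C$ is not Boolean, that is, $\top\colon1\to\Omega$ is not
complemented.

\medskip\noindent\emph{Step 1: a large object.}
Fix a generating set $\CG$ containing $1$. Let $\kappa$ be a cardinal greater
than the number of morphisms between members of $\CG$. Let $M=\Omega^\kappa$ be
the $\kappa$-fold product, and $m_0=\pair{\top}_{i<\kappa}\colon1\to M$. We claim:
\begin{itemize}
\item[($*$)] No complemented subobject $N$ of $M$ containing $m_0$ embeds into a
  coproduct of members of $\CG$.
\end{itemize}
Suppose otherwise. Restricting to the summand that contains $m_0$, we may assume
that $N$ embeds into a single member of $\CG$. Let $\alpha_i\colon\Omega\to M$ be
the identity in coordinate $i$, and constantly $\top$ in the others. The subobject
$\alpha_i^{-1}N$ of $\Omega$ is complemented and contains $\top$, so it is
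strictly larger than $\top$. Thus there is $x_i\colon G_i\to\Omega$, with
$G_i\in\CG$, that is not constantly $\top$ and for which $\alpha_i\cdot x_i$ lands
in $N$. These $\kappa$ morphisms into $N$ are pairwise distinct, which
contradicts the choice of $\kappa$.

Let $A$ be the coproduct of the domains of all morphisms $G\to M$ with $G\in\CG$.
Let $e\colon A\to M$ be the canonical epimorphism, and $a_0\colon1\to A$ the
summand belonging to $m_0$. We say that a morphism $f$ out of $A$
\begin{itemize}
\item \emph{collapses} if it factors through $e$;
\item \emph{separates} if $\ker f\subseteq\ker e$.
\end{itemize}
If $f$ collapses, then so does $h\cdot f$. If $k\cdot y$ separates, then so does
$y$. A morphism that does both induces an embedding of $M$. By ($*$), its
codomain is then not a coproduct of members of $\CG$.

\medskip\noindent\emph{Step 2: the functors.}
For $f\colon A\to X$ and $y\colon A\to Y$, put $A_{f,y}=A$ if $f$ collapses and
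$y$ separates, and $A_{f,y}=M$ otherwise. There are canonical morphisms
$A\to A_{f,y}\to M$ and $A_{h\cdot f,y}\to A_{f,k\cdot y}$, each of them an
identity or $e$. They make
\[
  B_0(X,Y)=\prod_{f\colon A\to X}\ \coprod_{y\colon A\to Y}A_{f,y}
\]
a bifunctor. Let $HY$ and $H'Y$ be the following quotients of the set
$\C(A,Y)\times\{0,1\}$. In $HY$ we put $[y,0]=[y,1]$ if $y$ collapses. In $H'Y$ we
put $[y,0]=[y,1]$ if $y$ does not separate. Both are functors. Define
\begin{align*}
  \Sigma X&=A+\Delta(\{\sfp_0,\sfp_1\}+\Gamma X+HX),\\
  B(X,Y)&=B_0(X,Y)+\Delta(HY+\Gamma Y+H'Y+1).
\end{align*}
We name the summands $\Gamma X,HX$ by $\sfg,\sfc$, and the summands
$\Gamma Y,H'Y,1$ by $\nxt,\out,*$. For an algebra $X$, write
$\inc\colon A\to X$ for the constants given by the summand $A$.

These functors are accessible in their covariant arguments. To see this, choose
$\lambda$ such that $A$, $M$ and all members of $\CG$ are $\lambda$-presentable.
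The collapsing morphisms form the subfunctor $\C(M,-)$ of $\C(A,-)$. The
non-separating ones also form a $\lambda$-accessible subfunctor, because
non-separation is witnessed by a pair of morphisms $G\to A$ with $G\in\CG$. Our
functors are built from these subfunctors, hom-functors, $\Delta$ and constants by
small products and colimits. So free algebras and $Z$ exist.

\medskip\noindent\emph{Step 3: the law.}
We define $\varrho_{X,Y}$ by four clauses.
\begin{enumerate}
\item[(a)] On the summand $A$, it is the morphism $A\to B_0(X,T)$ whose
  $f$-component is the canonical morphism into the summand indexed by
  $A\xrightarrow{f}X\to T$.
\item[(b)] $\sfp_i\mapsto[\inc,i]\in HT$.
\item[(c)] $\sfg(x,[y,i])\mapsto\nxt(\sfc[y,i])$ for $[y,i]\in HY$, and
  $\sfg(x,b)\mapsto*$ for all other $b$.
\item[(d)] Consider $\sfc[\pair{f,b},i]$, where $f\colon A\to X$ and
  $b\colon A\to B(X,Y)$. Suppose that $b$ lands in $B_0(X,Y)$, and that its
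  $f$-component $b_f\colon A\to\coprod_yA_{f,y}$, followed by the canonical
  morphism to $M$, equals $e$. Then the result is $\out[y,i]$, where $y$ indexes
  the summand containing $b_f\cdot a_0$. Otherwise the result is $*$.
\end{enumerate}
For (d) to be well defined, the result must be independent of $i$ when
$\pair{f,b}$ collapses. Suppose that it is not. Then the result is $\out[y,i]$
for a separating $y$, and so $A_{f,y}=A$. Write $b_f=w\cdot e$. The composite of
$w$ with the canonical morphism to $M$ is the identity, so $w$ is monic. Hence the
preimage of the summand $A_{f,y}$ under $w$ is a complemented subobject of $M$
that contains $m_0$ and embeds into $A$. This contradicts ($*$).

Next we check~\eqref{eq:dinat} for $h\colon X\to X'$. In (a), the $f$-component of
both sides is the canonical morphism into the summand indexed by $h\cdot f$.
Clauses (b) and (c) do not use $X$. In (d), one side inspects the
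$(h\cdot f)$-component of some $b\colon A\to B(X',Y)$, and the other inspects the
$f$-component of $B(h,Y)\cdot b$. These components have the same composite to $M$,
and select the same index $y$. For naturality along $k\colon Y\to Y'$, note that
$B(X,k)$ leaves that composite unchanged and replaces the index $y$ by $k\cdot y$.
Naturality of the other clauses is immediate.

\medskip\noindent\emph{Step 4: failure of congruence.}
The object $\Lambda\cong\Sigma\Lambda$ is a coproduct of members of $\CG$. So
$A_{f,f}=M$ for every $f\colon A\to\Lambda$. By (a), the $f$-component of
$\gamma\cdot\inc$ is therefore $e$, followed by the injection of the summand
indexed by $f$. Hence $\gamma\cdot\inc$ collapses.

Put $z=\beh\cdot\inc$, so that $\zeta\cdot z=F\beh\cdot\gamma\cdot\inc$. Since
$\zeta$ is invertible, $z$ collapses. Each component of $\zeta\cdot z$ is $e$
followed by a monomorphism, so $z$ also separates.

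As $z$ collapses, $[z,0]=[z,1]$ in $HZ$, and hence $\beh(\sfp_0)=\beh(\sfp_1)$ by
(b). By (c), the term $\sfg(\sfp_i)$ steps to $\sfc[\inc,i]$. By (d), the latter
has behaviour $\out[\inc,i]$, which $F\beh$ sends to $\out[z,i]$. As $z$
separates, $[z,0]\neq[z,1]$ in $H'Z$. Therefore
$\beh(\sfg(\sfp_0))\neq\beh(\sfg(\sfp_1))$. \qed

\end{document}
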